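\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}
\title{Minimal grid size of Horton sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large integer coordinates must be in order to realize the order type of a Horton set. For $n$ points in the plane, Barba, Duque, Fabila-Monroy and Hidalgo-Toscano \cite{barba} showed that the answer lies between $c\,n^{\frac{1}{24}\log(n/2)}$ and $\frac12 n^{\frac12\log(n/2)}$. We improve both bounds and prove that it is $n^{\frac14\log n+O(1)}$ for every planar Horton set. More generally, for Valtr's Horton sets in $\mathbb{R}^d$ the number of binary digits needed is asymptotic to an explicit multiple of $(\log n)^d$. The constant involves the number of alternating permutations of $d$ letters.
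\end{abstract}

\section{Introduction}

This article is concerned with integer realizations of point sets without large empty convex polytopes. We first fix some notation. Logarithms are taken to base $2$. The dimension $d\geq 2$ and pairwise coprime integers $b_2=2,b_3,\ldots,b_d\geq 2$ are fixed, and all implied constants depend only on them. Points are printed in bold, $\pi_e$ is the projection onto the first $e$ coordinates, and the words ``above'' and ``below'' in $\mathbb{R}^e$ refer to the last coordinate. The orientation of $\mathbf{x}_0,\ldots,\mathbf{x}_e\in\mathbb{R}^e$ is the sign of $\det(\mathbf{x}_1-\mathbf{x}_0,\ldots,\mathbf{x}_e-\mathbf{x}_0)$. A finite sequence in $\mathbb{R}^e$ is in general position if any $e+1$ of its terms have non-zero orientation, and the list of these orientations is its order type.

\begin{definition}
A drawing of $\mathbf{p}_0,\ldots,\mathbf{p}_{n-1}\in\mathbb{R}^d$ is a sequence $\mathbf{q}_0,\ldots,\mathbf{q}_{n-1}\in\mathbb{Z}^d$ with the same order type. Its size is the largest absolute value of a coordinate.
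\end{definition}

Goodman, Pollack and Sturmfels \cite{gps} showed that some planar order types have only drawings of doubly exponential size. This raises the question of how large the classical extremal configurations have to be. One of the best known is due to Horton \cite{horton}, who constructed arbitrarily large planar sets without an empty convex heptagon. Valtr \cite{valtr} extended the construction to $\mathbb{R}^d$, see also \cite{bsv}. We give his recursive definition in unrolled form.

Let $A,B\subset\mathbb{R}^e$ be finite. We say that $A$ lies high above $B$ if every hyperplane through $e$ points of $A$ passes strictly above all points of $B$, and every hyperplane through $e$ points of $B$ passes strictly below all points of $A$. Residue classes are identified with the sets of indices $m\in\{0,\ldots,n-1\}$ which they contain.

\begin{definition}\label{def:horton}
A sequence $\mathbf{p}_0,\ldots,\mathbf{p}_{n-1}\in\mathbb{R}^d$ with increasing first coordinates is a Horton set if the following two conditions hold for $2\leq e\leq d$.
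\begin{itemize}
\item[(i)] The points $\pi_e\mathbf{p}_m$ are in general position.
\item[(ii)] Let $i\geq0$. Every family of at least two non-empty classes modulo $b_e^{i+1}$ which lie in one class modulo $b_e^i$ can be divided into two non-empty subfamilies such that the points $\pi_e\mathbf{p}_m$ of the first lie high above those of the second.
\end{itemize}
\end{definition}

Valtr takes for $b_2,\ldots,b_d$ the first $d-1$ primes. For $d=2$ we obtain the usual notion \cite[Section 3.2]{matousek}: the points with even and with odd index form Horton sets, and one of them lies high above the other. Thus the $e$-th coordinate of $\mathbf{p}_m$ is governed by the digits of $m$ in base $b_e$, starting from the least significant one, just as in the Halton sequence \cite{halton}. In both constructions the Chinese remainder theorem makes the digits in different bases independent. Bukh, Chao and Holzman \cite{bch} obtained sets with much smaller empty polytopes by using $(t,m,s)$-nets instead.

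The earliest drawings of planar Horton sets \cite{bf,horton} have exponential size. The best previous bounds are the following.

\begin{theorem}[Barba, Duque, Fabila-Monroy and Hidalgo-Toscano \cite{barba}]\label{thm:old}
Let $n$ be a sufficiently large power of $2$, and consider the planar Horton set of $n$ points in which the odd points lie high above the even ones at every stage. It has a drawing of size $\frac12n^{\frac12\log(n/2)}$, and every drawing has size at least $c\,n^{\frac1{24}\log(n/2)}$, where $c>0$ is a constant.
\end{theorem}

For drawings which themselves satisfy Definition \ref{def:horton}, the same authors prove the lower bound $n^{\frac18\log n}$. Among related results, Bereg et al.\ \cite{bereg} show that the smallest drawing of the double circle has size of order $n^{3/2}$, and Duque, Fabila-Monroy and Hidalgo-Toscano \cite{duque} give a drawing of polynomial size for the Erd\H{o}s--Szekeres construction. We are not aware of corresponding estimates for Horton sets in dimension $d\geq3$.

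Our goal is to determine the constant in the exponent of Theorem \ref{thm:old}, and to do so in every dimension. In the plane it turns out to be $\frac14$. In general, let $g_d(n)$ be the least size of a drawing of an $n$-point Horton set in $\mathbb{R}^d$. Let $E_d$ be the number of permutations $\tau$ of $\{1,\ldots,d\}$ with $\tau_1<\tau_2>\tau_3<\cdots$, so that $E_2,E_3,E_4,E_5=1,2,5,16$, and put
\begin{equation*}
 \kappa_d=\frac{E_d}{d!}\prod_{e=2}^d\frac{\lceil\log b_e\rceil}{\log b_e}.
\end{equation*}
We prove that
\begin{equation*}
 \log g_d(n)=\frac{\kappa_d}{d}(\log n)^d+O\big((\log n)^{d-1}\big).
\end{equation*}

Section \ref{sec:lower} contains the lower bound. There we show that every realization of a Horton set spans two simplices whose volumes differ by a factor of about $2^{\kappa_d(\log n)^d}$. In Section \ref{sec:upper} we construct Horton sets whose last coordinate has this order of magnitude, and then distribute its digits evenly over all $d$ coordinates. We end with the planar case and an explicit drawing.

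\section{Flat simplices in Horton sets}\label{sec:lower}

The starting point is an observation from \cite{barba}. A line through two neighbouring points of one half of a planar Horton set is steep, and it pushes the other half far away. Applied alternately on the left and on the right, this amplifies distances from each level of the recursion to the next. We arrange the amplification so that nothing has to be subtracted and no level is skipped. To iterate it in the dimension we keep track of congruence conditions on the indices.

From now on $n$ is sufficiently large and $\ell=\log n$. For $0\leq u\leq\ell$ define
\begin{equation*}
 F_1(u)=u,\qquad F_e(u)=\frac{\lceil\log b_e\rceil}{\log b_e}\int_0^uF_{e-1}(\ell-v)\,dv\qquad(2\leq e\leq d).
\end{equation*}
The function $F_e$ is non-negative, increasing and $O(\ell^e)$. Comparing a monotone sum with its integral we get, uniformly in $u$,
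\begin{equation}\label{eq:sum}
 \lceil\log b_e\rceil\sum_{0\leq i\leq u/\log b_e}F_{e-1}(\ell-i\log b_e)=F_e(u)+O(\ell^{e-1}).
\end{equation}
This remains true if a bounded number of terms is omitted. Furthermore
\begin{equation}\label{eq:euler}
 F_d(\ell)=\kappa_d\,\ell^d.
\end{equation}
Indeed, the iterated integral is $\ell^d$ times the volume of the set of $\mathbf{v}\in[0,1]^d$ with $v_i+v_{i+1}\leq1$ for all $i<d$. Replacing $v_i$ by $1-v_i$ for even $i$ turns these conditions into $v_1\leq v_2\geq v_3\leq\cdots$, so the volume is $E_d/d!$. This evaluation is well known, see \cite{stanley}.

Fix a Horton set $(\mathbf{p}_m)$, let $2\leq e\leq d$ and write $b=b_e$. Condition (ii) yields a binary tree $\mathcal{T}_e$ whose nodes are sets of indices. The root is the class modulo $1$. A class modulo $b^i$ is regarded as the family of its $b$ subclasses modulo $b^{i+1}$, and this family is divided repeatedly until single classes remain. We do this as long as $b^{i+1}\leq n$. Each divided node has an upper and a lower child, and under $\pi_e$ the upper child lies high above the lower one. If a node is a union of classes modulo $b^i$, then its children are unions of classes modulo $b^{i+1}$.

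Let $V_e$ be the lower child of the root. Let $U_e$ and $Y_e$ be the upper and the lower child of the upper child of the root. These three nodes are unions of classes modulo $b^2$, and under $\pi_e$
\begin{equation}\label{eq:middle}
 U_e\text{ lies high above }Y_e,\qquad Y_e\text{ lies high above }V_e.
\end{equation}
If $\lambda$ is an affine function on $\mathbb{R}^e$, we abbreviate $\lambda(\pi_e\mathbf{p}_m)$ to $\lambda(m)$.

The following lemma provides a point which lies extremely close to a facet of a simplex containing it, with prescribed residues for all indices involved. The weights compensate for an uneven spacing of the first coordinates.

\begin{lemma}\label{lem:flat}
For $1\leq e\leq d$ there are constants $c_e,C_e>0$ with the following property. For every Horton set there exist sets of indices $X_e^+,X_e^-$ and a positive function $w$ on their union such that, whenever $M\leq c_en$ is a positive integer coprime to $b_2\cdots b_e$ and $\alpha,\gamma$ are residue classes modulo $M$, the following statements hold.
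\begin{itemize}
\item[(a)] For $q\in X_e^+\cup X_e^-$ the point $\pi_e\mathbf{p}_q$ lies in the convex hull of the points $\pi_e\mathbf{p}_m$, $m\in\gamma$.
\item[(b)] For each sign $\varepsilon$ there are $a\in X_e^\varepsilon\cap\alpha$ and $f_0,\ldots,f_e\in\gamma$ such that $\pi_e\mathbf{p}_a$ is an interior point of the simplex with vertices $\pi_e\mathbf{p}_{f_0},\ldots,\pi_e\mathbf{p}_{f_e}$, and the affine function $\lambda$ on $\mathbb{R}^e$ with $\lambda(a)=1$ and $\lambda(f_1)=\ldots=\lambda(f_e)=0$ satisfies
\begin{equation*}
 -\lambda(q)\geq2^{F_e(\ell-\log M)-C_e\ell^{e-1}}\,\frac{w(q)}{w(a)}\qquad\text{for all }q\in X_e^{-\varepsilon}.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $e$.

\emph{The case $e=1$.} Put $c_1=1/100$ and $x_m=\pi_1\mathbf{p}_m$. Let $B_0,\ldots,B_5$ be consecutive blocks of $\lfloor n/6\rfloor$ indices, and call the diameter of $\{x_m:m\in B_i\}$ the width of $B_i$. We may assume that the width of $B_2$ is at most the width $s$ of $B_3$, since otherwise we exchange left and right in what follows. Move the origin to the last point of $B_2$. Then $-s\leq x_m\leq0$ on $B_2$ and $x_m>s$ on $B_4$. We set
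\begin{equation*}
 X_1^+=B_2,\quad w(m)=s\ \text{ on }B_2,\qquad\quad X_1^-=B_4,\quad w(m)=x_m\ \text{ on }B_4.
\end{equation*}
The class $\gamma$ meets both $B_0$ and $B_5$, which gives (a).

Let $\varepsilon=+$. For $a\in\alpha$ let $f(a)\leq a+M$ be the next larger element of $\gamma$. There are at least $n/(6M)-3\geq r:=n/(12M)$ indices $a\in\alpha$ with $a,f(a)\in B_2$, and the intervals $[x_a,x_{f(a)}]$ have disjoint interiors. One of them therefore has length at most $s/r$. For this $a$ we take $f_1=f(a)$ and $f_0\in B_0\cap\gamma$. Then for $q\in B_4$
\begin{equation*}
 -\lambda(q)=\frac{x_q-x_{f_1}}{x_{f_1}-x_a}\geq\frac{r\,x_q}{s}=r\,\frac{w(q)}{w(a)}.
\end{equation*}
For $\varepsilon=-$ let $f(a)$ be the next smaller element of $\gamma$. Again at least $r$ indices $a\in\alpha$ satisfy $a,f(a)\in B_4$, and the corresponding differences $1/x_{f(a)}-1/x_a$ add up to at most $1/s$. Choose $a$ such that this difference is at most $1/(rs)$, and take $f_1=f(a)$ and $f_0\in B_5\cap\gamma$. Then for $q\in B_2$
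\begin{equation*}
 -\lambda(q)=\frac{x_{f_1}-x_q}{x_a-x_{f_1}}\geq\frac{x_{f_1}}{x_a-x_{f_1}}\geq\frac{rs}{x_a}=r\,\frac{w(q)}{w(a)}.
\end{equation*}
Thus (b) holds with $C_1=\log12$.

\emph{The sets $X_e^\pm$ and statement (a).} Let $e\geq2$. We write $b=b_e$ and $\pi_e\mathbf{p}_m=(\mathbf{x}_m,z_m)$, we keep the weights $w$, and we put $c_e=c_{e-1}b^{-8}$. Starting from $Y_e$, pass three times to the upper child, and let $Z^+$ be a class modulo $b^5$ contained in the resulting node. Define $Z^-$ in the same way with lower children, and set
\begin{equation*}
 X_e^+=X_{e-1}^+\cap Z^+,\qquad X_e^-=X_{e-1}^+\cap Z^-.
\end{equation*}
Note that both sets are subsets of $X_{e-1}^+\cap Y_e$. Let $q$ belong to one of them. By the Chinese remainder theorem $\gamma\cap U_e$ contains a class modulo $b^2M$, and this class has at least $e$ elements. By the induction hypothesis and Carath\'eodory's theorem, $\mathbf{x}_q$ is a convex combination of $e$ points $\mathbf{x}_m$ with $m\in\gamma\cap U_e$. By \eqref{eq:middle}, the same combination of the points $(\mathbf{x}_m,z_m)$ lies vertically above $(\mathbf{x}_q,z_q)$. In the same way $\gamma\cap V_e$ gives a point vertically below it. This proves (a).

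\emph{A path in the tree.} We prove (b) for $\varepsilon=+$. For the other sign one exchanges upper and lower children inside $Y_e$, reverses the $e$-th axis and uses $V_e$ in place of $U_e$.

Let $t$ be the largest integer with $b^{t+3}M\leq c_{e-1}n$. Then $t\geq5$ and
\begin{equation}\label{eq:t}
 t\log b=\ell-\log M+O(1).
\end{equation}
We choose a descending path $R_0\supset R_1\supset\ldots\supset R_K$ in $\mathcal{T}_e$. It begins with $R_0=Y_e$ and three upper children $R_1,R_2,R_3$, and then goes on to $Z^+$. For $i=5,\ldots,t-1$ it passes from a class modulo $b^i$ to a class modulo $b^{i+1}$, always entering a child which contains at least half of the remaining classes modulo $b^{i+1}$. We call this passage the $i$-th stage. It takes at least $\lceil\log b\rceil$ and at most $b-1$ steps. Finally we append one or two upper children in such a way that $K$ is even. Then $K=O(\ell)$, and the children of every $R_j$ are unions of classes modulo $b^{t+3}$.

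For $1\leq j\leq K$ let $S_j$ be the sibling of $R_j$. Put $\sigma_j=1$ if $R_j$ is an upper child and $\sigma_j=-1$ otherwise. Let $O_j$ be the child of $R_j$ which faces away from $S_j$, i.e.\ the upper child if $\sigma_j=1$ and the lower child if $\sigma_j=-1$. Let $I_j$ be the other child.

We now specify subsets $O_j'\subseteq O_j$ and $I_j'\subseteq I_j$ which are unions of classes modulo some $M_j\leq c_{e-1}n$. For $j<K$ the children of $R_j$ are $R_{j+1}\supset O_{j+1}$ and $S_{j+1}$. So we can require
\begin{equation}\label{eq:link}
 \{O_j',I_j'\}=\{O_{j+1},S_{j+1}\},
\end{equation}
and we let $M_j$ be the least suitable power of $b$. If the step from $R_j$ to $R_{j+1}$ belongs to the $i$-th stage, then $M_j\leq b^{i+2}$. For $j=K$ we take $O_K'=O_K\cap\alpha$, $I_K'=I_K\cap\gamma$ and $M_K=b^{t+3}M$. These two sets are non-empty by the Chinese remainder theorem.

\emph{Amplification along the path.} All $M_j$ are coprime to $b_2\cdots b_{e-1}$. We apply (b) in dimension $e-1$ with the sign $(-1)^j$, a class modulo $M_j$ in $O_j'$ and a class modulo $M_j$ in $I_j'$. We obtain an index $a_j\in O_j'$, a set $T_j\subseteq I_j'$ of $e$ indices such that $\mathbf{x}_{a_j}$ is interior to the simplex spanned by the $\mathbf{x}_m$, $m\in T_j$, and an affine function $\lambda_j$ on $\mathbb{R}^{e-1}$. This function equals $1$ at $a_j$ and vanishes at $e-1$ elements of $T_j$. Since $K$ is even and $R_K\subseteq Z^+$, we have $a_K\in X_e^+\cap\alpha$.

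Let $a_0=q$ be an arbitrary element of $X_e^-\subseteq X_{e-1}^+$. As the signs alternate, we have
\begin{equation}\label{eq:gain}
 -\lambda_j(a_{j-1})\geq\Gamma_j\,\frac{w(a_{j-1})}{w(a_j)},\qquad\Gamma_j=2^{F_{e-1}(\ell-\log M_j)-C_{e-1}\ell^{e-2}},\qquad1\leq j\leq K.
\end{equation}
Let $H_j$ be the affine function on $\mathbb{R}^{e-1}$ with $H_j(m)=z_m$ for $m\in T_j$. Because $T_j\subseteq I_j$, we get
\begin{equation}\label{eq:outer}
 \sigma_j\big(z_m-H_j(m)\big)>0\qquad\text{for }m\in O_j.
\end{equation}
In particular $h_j=\sigma_j(z_{a_j}-H_j(a_j))$ is positive. The graph of $H_j+\sigma_jh_j\lambda_j$ passes through the point with index $a_j$ and through $e-1$ points of $T_j$. It is thus spanned by points of $R_j$, and therefore
\begin{equation}\label{eq:sibling}
 \sigma_j\big(z_m-H_j(m)\big)<h_j\lambda_j(m)\qquad\text{for }m\in S_j.
\end{equation}
The inequalities \eqref{eq:outer} and \eqref{eq:sibling} are affine, so they extend to the convex hulls of the points of $O_j$ and of $S_j$, respectively.

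Let $j\geq2$ and consider the two points over $\mathbf{x}_{a_{j-1}}$ with heights $z_{a_{j-1}}$ and $H_{j-1}(a_{j-1})$. The second is a convex combination of the points of $T_{j-1}$. By \eqref{eq:link} one of the two lies in the hull of $O_j$ and the other in the hull of $S_j$. Their distance is $h_{j-1}$, so subtracting \eqref{eq:sibling} from \eqref{eq:outer} gives
\begin{equation}\label{eq:step}
 h_{j-1}\geq-h_j\lambda_j(a_{j-1}).
\end{equation}
We claim that \eqref{eq:step} also holds for $j=1$ if we define $h_0=H_K(q)-z_q$. We have $\sigma_1=\sigma_3=1$, $T_K\subseteq R_3$ and $S_3\subseteq R_2=O_1$. Hence $H_K(m)>z_m>H_1(m)$ for $m\in S_3$. Since $S_3$ contains a class modulo $b^5$, statement (a) in dimension $e-1$ shows that $H_K(q)>H_1(q)$. Moreover $q\in Z^-\subseteq S_1$, so \eqref{eq:sibling} gives $H_1(q)-z_q>-h_1\lambda_1(q)$, and the claim follows.

Take $a=a_K$ and $\{f_1,\ldots,f_e\}=T_K\subseteq\gamma$. Since $\sigma_K=1$, the function in (b) is $\lambda(\mathbf{x},z)=(z-H_K(\mathbf{x}))/h_K$. By \eqref{eq:gain} and \eqref{eq:step} the weights telescope, and
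\begin{equation*}
 -\lambda(q)=\frac{h_0}{h_K}\geq\Gamma_1\cdots\Gamma_K\,\frac{w(q)}{w(a)}.
\end{equation*}
Counting the steps in each stage and using $F_{e-1}\geq0$, \eqref{eq:sum} and \eqref{eq:t}, we find
\begin{align*}
 \log(\Gamma_1\cdots\Gamma_K)&\geq\lceil\log b\rceil\sum_{i=5}^{t-1}F_{e-1}\big(\ell-(i+2)\log b\big)-KC_{e-1}\ell^{e-2}\\
 &=F_e(\ell-\log M)+O(\ell^{e-1}),
\end{align*}
which is the required estimate.

\emph{The last vertex.} Choose any $f_0\in\gamma\cap U_e$. The vectors $\mathbf{u}_i=\pi_e(\mathbf{p}_{f_i}-\mathbf{p}_a)$, $1\leq i\leq e$, form a basis of $\mathbb{R}^e$. The downward unit vector has positive coordinates in this basis, because $\pi_e\mathbf{p}_a$ lies vertically above a relatively interior point of the simplex spanned by $T_K$. With $\pi_e\mathbf{p}_a$ as origin, each coordinate hyperplane of the basis passes through $e$ points of $Y_e$. By \eqref{eq:middle} the point $\pi_e\mathbf{p}_{f_0}$ lies above all of them. Hence all coordinates of $\pi_e(\mathbf{p}_{f_0}-\mathbf{p}_a)$ in this basis are negative, and $\pi_e\mathbf{p}_a$ is interior to the simplex with indices $f_0,\ldots,f_e$.
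\end{proof}

A drawing of a Horton set need not satisfy Definition \ref{def:horton}, since the order type does not single out a vertical direction. The next lemma recovers such directions on a positive proportion of the points. It is important that the change of coordinates is linear, so that ratios of volumes are preserved.

\begin{lemma}\label{lem:straight}
Let $(\mathbf{q}_m)$ have the same order type as the Horton set $(\mathbf{p}_m)$. Then there are a class $Z$ modulo $(b_2\cdots b_d)^2$ and an invertible linear map which sends the subsequence $(\mathbf{q}_m)_{m\in Z}$ to a Horton set.
\end{lemma}

\begin{proof}
Let $2\leq e\leq d$. Suppose that, on a class $Z'$ modulo $(b_{e+1}\cdots b_d)^2$, the sequences $(\pi_k\mathbf{q}_m)$ and $(\pi_k\mathbf{p}_m)$ have the same order type for $e\leq k\leq d$. For $e=d$ this is the hypothesis. By the Chinese remainder theorem we can choose $u\in Z'\cap U_e$, $v\in Z'\cap V_e$ and a class $Z''\subseteq Z'\cap Y_e$ modulo $(b_e\cdots b_d)^2$. For distinct $m_1,\ldots,m_e\in Z''$ consider the linear form
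\begin{equation*}
 \varphi(\mathbf{y})=\det\big(\pi_e(\mathbf{p}_{m_2}-\mathbf{p}_{m_1}),\ldots,\pi_e(\mathbf{p}_{m_e}-\mathbf{p}_{m_1}),\mathbf{y}\big)
\end{equation*}
on $\mathbb{R}^e$, and let $\psi$ be the corresponding form for $(\mathbf{q}_m)$. The sign $\sigma$ of $\varphi$ at the upward unit vector is the orientation of $\pi_{e-1}\mathbf{p}_{m_1},\ldots,\pi_{e-1}\mathbf{p}_{m_e}$. By \eqref{eq:middle} the values of $\varphi$ at $\pi_e(\mathbf{p}_u-\mathbf{p}_{m_1})$ and $\pi_e(\mathbf{p}_v-\mathbf{p}_{m_1})$ have the signs $\sigma$ and $-\sigma$. These signs are orientations, so the same is true for $\psi$ and $(\mathbf{q}_m)$. It follows that $\psi(\pi_e(\mathbf{q}_u-\mathbf{q}_v))$ has the sign $\sigma$.

Apply to the first $e$ coordinates of all $\mathbf{q}_m$ a linear map of positive determinant which sends $\pi_e(\mathbf{q}_u-\mathbf{q}_v)$ to the upward unit vector. Orientations in the dimensions $e,\ldots,d$ do not change, and on $Z''$ the two sequences now agree in dimension $e-1$ as well.

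After the step $e=2$ we have a class $Z$ on which the order types agree in all dimensions $1,\ldots,d$. Whether a point of $\mathbb{R}^e$ lies above the hyperplane through $e$ others is determined by orientations in the dimensions $e$ and $e-1$. Thus it remains to see that $(\mathbf{p}_m)_{m\in Z}$ is a Horton set when it is numbered consecutively. This holds because a class of the new indices modulo $b_e^i$ is the intersection of $Z$ with a class of the old indices modulo $b_e^{i+2}$, and the relation ``high above'' passes to subsets.
\end{proof}

\begin{theorem}\label{thm:lower}
Every sequence in $\mathbb{R}^d$ with the order type of an $n$-point Horton set spans two $d$-simplices whose volumes have ratio at least $2^{\kappa_d\ell^d-O(\ell^{d-1})}$. In particular, every drawing has size at least $2^{\kappa_d\ell^d/d-O(\ell^{d-1})}$.
\end{theorem}

\begin{proof}
Passing to the subsequence from Lemma \ref{lem:straight} changes $\ell$ by $O(1)$, so we may assume that the sequence is a Horton set. Apply Lemma \ref{lem:flat}(b) with $e=d$, $M=1$ and both signs. We obtain indices $a^+,a^-$ and functions $\lambda^+,\lambda^-$. In the product the weights cancel, and by \eqref{eq:euler}
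\begin{equation*}
 |\lambda^+(a^-)|\cdot|\lambda^-(a^+)|\geq2^{2(\kappa_d\ell^d-C_d\ell^{d-1})}.
\end{equation*}
Each factor on the left is the ratio of the volumes of two simplices with a common facet, which proves the first statement. In a drawing of size $s$ every simplex has volume between $1/d!$ and $(2s)^d$, and the second statement follows.
\end{proof}

\section{Horton sets with small integer coordinates}\label{sec:upper}

We now show that Theorem \ref{thm:lower} is sharp. As in \cite{barba,valtr}, the coordinates are first written as sums over the digits of the index with rapidly decreasing scales. In dimension $d\geq3$ we must also make sure that the projections span no simplices which are flatter than Lemma \ref{lem:flat} requires. This is achieved by random shifts.

For a sequence $\mathbf{x}=(\mathbf{x}_0,\ldots,\mathbf{x}_{n-1})$ in $\mathbb{R}^e$ we call a determinant of $e$ vectors of the form $\mathbf{x}_m-\mathbf{x}_{m'}$ a difference determinant. It is a forest determinant if the $e$ pairs $\{m,m'\}$ are the distinct edges of a graph without cycles. In particular, orientations are signs of forest determinants. Suppose that no forest determinant vanishes. Then we denote by $\Delta(\mathbf{x},M)$ the largest absolute value of a quotient whose numerator is an arbitrary difference determinant and whose denominator is a forest determinant with all indices in one class modulo $M$. If there is no such denominator we put $\Delta(\mathbf{x},M)=1$.

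\begin{lemma}\label{lem:tall}
There is a Horton set $\mathbf{p}=(\mathbf{p}_0,\ldots,\mathbf{p}_{n-1})$ in $\mathbb{Z}^d$ with the following properties.
\begin{itemize}
\item[(a)] For $1\leq e\leq d$ the $e$-th coordinates lie between $0$ and $2^{F_e(\ell)+O(\ell^{e-1})}$.
\item[(b)] For $1\leq e\leq d$ no forest determinant of $\pi_e\mathbf{p}$ vanishes, and for all $M\leq n$ coprime to $b_2\cdots b_e$
\begin{equation*}
 \log\Delta(\pi_e\mathbf{p},M)\leq F_e(\ell-\log M)+O(\ell^{e-1}).
\end{equation*}
\item[(c)] There is an $\eta\geq2^{-O(\ell^{d-1})}$ such that the sequence remains a Horton set if the first $d-1$ coordinates of each point are changed by at most $\eta$ and the last one by at most $n^d$, provided that the new points are in general position.
\end{itemize}
\end{lemma}

\begin{proof}
We choose the coordinates one after the other. The first coordinate of $\mathbf{p}_m$ is $m$, so that (a) and (b) hold for $e=1$. Let $e\geq2$ and assume that the points $\mathbf{x}_m=\pi_{e-1}\mathbf{p}_m$ have been constructed.

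\emph{Definition of the heights.} Write $b=b_e$ and $D=\lceil\log b\rceil$. Let $k$ be minimal with $b^k\geq n$ and put $J=Dk$. For each $i<k$ and each class modulo $b^i$, label its $b$ subclasses modulo $b^{i+1}$ in any way with distinct binary words of length $D$. By concatenating the labels of the classes of $m$ modulo $b,b^2,\ldots,b^k$ we obtain a word $\omega_1(m)\cdots\omega_J(m)$. Distinct indices have distinct words. If two words agree in their first $j-1$ letters, where $1\leq j\leq J$, then the indices are congruent modulo $b^{i(j)}$, where
\begin{equation*}
 i(j)=\lfloor(j-1)/D\rfloor,\qquad b^{i(j)}<n.
\end{equation*}
Put $\Lambda_j=\lceil\Delta(\mathbf{x},b^{i(j)})\rceil$ and define the scales
\begin{equation*}
 A_J=n^{2e+1},\qquad A_j=22\,e\,\Lambda_jA_{j+1}\qquad(1\leq j<J).
\end{equation*}
Statement (b) in dimension $e-1$ and \eqref{eq:sum} give
\begin{equation}\label{eq:scales}
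 \log(A_1/A_j)\leq F_e\big(i(j)\log b\big)+O(\ell^{e-1}).
\end{equation}
To every binary word $\omega$ of length $j$, $1\leq j\leq J$, we attach a shift $\rho(\omega)\in\{0,\ldots,A_j-1\}$, to be chosen later. The $e$-th coordinate of $\mathbf{p}_m$ is
\begin{equation*}
 z_m=\sum_{j=1}^J\Big(4\,\omega_j(m)A_j+\rho\big(\omega_1(m)\cdots\omega_j(m)\big)\Big).
\end{equation*}
Then $0\leq z_m\leq10A_1$, and (a) follows from \eqref{eq:scales}.

\emph{Separation.} In view of (c) we allow a perturbation. Let $\mathbf{x}'$ be a sequence in $\mathbb{R}^{e-1}$ with non-zero forest determinants and $\Delta(\mathbf{x}',b^{i(j)})\leq3\Lambda_j$ for all $j$, and let $|z_m'-z_m|\leq A_J$. Let $S,T$ be non-empty sets of indices with $|S|+|T|=e+1$ whose words agree in the first $j-1$ letters, while $\omega_j=1$ on $S$ and $\omega_j=0$ on $T$. One of the two sets has at least two elements, so $j<J$.

Fix $s_0\in S$ and $t_0\in T$. The $e-1$ vectors $\mathbf{x}_s'-\mathbf{x}_{s_0}'$ and $\mathbf{x}_t'-\mathbf{x}_{t_0}'$, where $s\in S\setminus\{s_0\}$ and $t\in T\setminus\{t_0\}$, belong to a forest whose indices are congruent modulo $b^{i(j)}$. They form a basis, and by Cramer's rule the coordinates of $\mathbf{x}_{t_0}'-\mathbf{x}_{s_0}'$ in this basis have absolute value at most $3\Lambda_j$. Hence there are unique coefficients with
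\begin{equation*}
 \sum_{s\in S}\mu_s\mathbf{x}_s'=\sum_{t\in T}\nu_t\mathbf{x}_t',\qquad\sum_{s\in S}\mu_s=\sum_{t\in T}\nu_t=1,
\end{equation*}
and they satisfy $\sum|\mu_s|+\sum|\nu_t|\leq2+6(e-1)\Lambda_j\leq6e\Lambda_j$. The sum of the first $j$ terms in $z_m$ is constant on $S$ and on $T$, and its value on $S$ exceeds its value on $T$ by more than $3A_j$. It differs from $z_m'$ by at most $10A_{j+1}+A_J\leq11A_{j+1}$. Therefore
\begin{equation}\label{eq:separate}
 \sum_{s\in S}\mu_sz_s'-\sum_{t\in T}\nu_tz_t'>3A_j-66\,e\,\Lambda_jA_{j+1}=0.
\end{equation}
The cases $|T|=1$ and $|S|=1$ say that, among the points whose words begin with $j-1$ given letters, those with $\omega_j=1$ lie high above those with $\omega_j=0$. A family of classes as in Definition \ref{def:horton} can be divided according to the first letter in which their labels do not all agree. This gives condition (ii), for every choice of the shifts.

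\emph{Choice of the shifts.} Choose all $\rho(\omega)$ independently and uniformly at random. Consider a forest with $e$ edges and no isolated vertices, and fix a leaf $m$. Let $j$ be minimal such that the word of no other vertex begins with $\omega=\omega_1(m)\cdots\omega_j(m)$. The determinant of the forest is an affine function of $\rho(\omega)$. Up to sign, its slope is the determinant in dimension $e-1$ of the forest without the leaf $m$, which is a non-zero integer. Since $A_j\geq n^{2e+1}$, the probability that the determinant has absolute value less than $A_jn^{-2e-1}$ is at most $3n^{-2e-1}$. There are at most $n^{2e}$ forests, so we can fix shifts for which none of these events occurs. In particular condition (i) holds.

Now suppose that all vertices of the forest are congruent modulo $M$, where $M$ is coprime to $b$. By the minimality of $j$ some other vertex is also congruent to $m$ modulo $b^{i(j)}$. Hence $b^{i(j)}M<n$, that is, $i(j)\log b\leq\ell-\log M$. On the other hand, (a) in the lower dimensions shows that every difference determinant has absolute value at most $A_12^{O(\ell^{e-1})}$. Thus (b) follows from \eqref{eq:scales}.

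\emph{Stability.} The first $d-1$ coordinates are at most $2^{O(\ell^{d-1})}$. So there is an $\eta\geq2^{-O(\ell^{d-1})}$ such that changing them by at most $\eta$ changes every difference determinant in the dimensions $1,\ldots,d-1$ by at most $\frac12$. The forest determinants are non-zero integers, so they keep their signs and $\Delta$ grows by a factor of at most $3$. The conditions of Definition \ref{def:horton} in the dimensions below $d$ are therefore preserved. Condition (ii) for $e=d$ follows from \eqref{eq:separate}, because $n^d\leq A_J$.
\end{proof}

In the set just constructed almost all digits are spent on the last coordinate. The horizontal tolerance in (c) allows us to store most of them in the other coordinates.

\begin{theorem}\label{thm:main}
For every $d\geq2$ we have
\begin{equation*}
 \log g_d(n)=\frac{\kappa_d}{d}(\log n)^d+O\big((\log n)^{d-1}\big).
\end{equation*}
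The upper bound is attained by a sequence in $\mathbb{Z}^d$ which is itself a Horton set.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. Let $\mathbf{p}_m=(x_{m,1},\ldots,x_{m,d-1},z_m)$ and $\eta$ be as in Lemma \ref{lem:tall}. Put $Q=\lceil3n^d/\eta\rceil$, and let $L$ be the least positive integer with $L^d\geq\max z_m$. By \eqref{eq:euler}
\begin{equation*}
 \log L\leq\frac{\kappa_d}{d}\ell^d+O(\ell^{d-1}),\qquad\log Q=O(\ell^{d-1}).
\end{equation*}
Consider the linear map
\begin{equation*}
 \Phi(y_1,\ldots,y_d)=\Big(\frac{y_1}{QL},\ldots,\frac{y_{d-1}}{QL},\;y_1+Ly_2+\ldots+L^{d-1}y_d\Big).
\end{equation*}
For a given $m$ put $y_i=QLx_{m,i}+r_i$ for $i<d$, where the digits $r_i\in\{0,\ldots,L-1\}$ are chosen such that
\begin{equation*}
 y_1+Ly_2+\ldots+L^{d-2}y_{d-1}\equiv z_m\pmod{L^{d-1}}.
\end{equation*}
Then there is an integer $y_d$ for which the last coordinate of $\Phi(\mathbf{y})$ equals $z_m$. We have $|y_d|\leq L+y_1+\ldots+y_{d-1}$, so all coordinates of $\mathbf{y}$ are at most $L\,2^{O(\ell^{d-1})}$ in absolute value.

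To ensure general position we choose $\mathbf{q}_m$ among the $n^{d^2}$ points
\begin{equation*}
 \mathbf{y}+s_1\mathbf{e}_1+\sum_{i=2}^ds_i(L\mathbf{e}_{i-1}-\mathbf{e}_i),\qquad s_1,\ldots,s_d\in\{0,\ldots,n^d-1\},
\end{equation*}
where $\mathbf{e}_1,\ldots,\mathbf{e}_d$ are the unit vectors. All these points satisfy the same size bound. Their images under $\Phi$ differ from $\mathbf{p}_m$ by at most $3n^d/Q\leq\eta$ in the first $d-1$ coordinates and by $s_1<n^d$ in the last one. The $d$ directions are linearly independent, so a hyperplane contains at most a proportion $n^{-d}$ of the candidates. Any $d$ of the points $\mathbf{q}_0,\ldots,\mathbf{q}_{m-1}$ span a hyperplane, since their projections to $\mathbb{R}^{d-1}$ are in general position by the choice of $\eta$. There are fewer than $n^d$ such hyperplanes, and we can choose $\mathbf{q}_m$ outside all of them.

By Lemma \ref{lem:tall}(c) the points $\Phi(\mathbf{q}_m)$ form a Horton set. The matrix of $\Phi$ is lower triangular with positive diagonal, so $\Phi$ preserves orientations under every projection $\pi_e$. Hence $(\mathbf{q}_m)$ is a Horton set as well.
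\end{proof}

\begin{remark}
For Valtr's bases $2,3,5$ the constant $\kappa_d/d$ equals $\frac14$, $\frac{2}{9\log3}$ and $\frac{5}{16\log3\log5}$ in the dimensions $2$, $3$ and $4$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is not affected by the stricter versions of the relation ``high above'' which occur in the literature. They only narrow the class of Horton sets, so it suffices to check the upper bound. Conlon and Lim \cite{conlon} compare affine hulls of subsets of complementary dimensions, and this is covered by \eqref{eq:separate}. One may also demand that sets with fewer than $e$ points can be extended to sets with at least $e$ points in the same relation. For this we carry out the construction with $dn\max b_e$ points and keep the first $n$ of them.
\end{remark}

In the plane the construction reaches every order type of a Horton set, including the one in Theorem \ref{thm:old}.

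\begin{theorem}\label{thm:plane}
There is an absolute constant $C$ such that, for every planar Horton set with $n\geq2$ points, the smallest drawing has size between
\begin{equation*}
 n^{\frac14\log n-C}\qquad\text{and}\qquad n^{\frac14\log n+C}.
\end{equation*}
\end{theorem}

\begin{proof}
Finitely many values of $n$ can be absorbed into $C$. Since $\kappa_2=\frac12$, the lower bound is Theorem \ref{thm:lower}. For the upper bound, choose the labels in the proof of Lemma \ref{lem:tall} so that, within each class modulo $2^i$, the letter $1$ goes to the subclass which lies high above the other one in the given set. For three distinct indices let $2^i$ be the largest power of $2$ modulo which they are all congruent. Two of them lie in one subclass modulo $2^{i+1}$ and the third lies in the other. Their orientation is thus determined by the order of the indices and by the labels. Consequently the sequence from Theorem \ref{thm:main} is a drawing of the given set.
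\end{proof}

\begin{remark}
For the set in Theorem \ref{thm:old} no random choice is needed. Let $n=2^k$, $t_i=2^{(k-i)(k-i+3)/2}$ and $L=2^{\lceil k(k+1)/4\rceil}$. For $m=\sum_{i<k}m_i2^i$ with binary digits $m_i$ put $z_m=\sum_{i<k}m_it_i$ and
\begin{equation*}
 \mathbf{q}_m=\big(mL+(z_m\bmod L),\ \lfloor z_m/L\rfloor-m\big).
\end{equation*}
The map $(x,y)\mapsto(x,x+Ly)$ sends $\mathbf{q}_m$ to a point of height $z_m$. For $i\leq k-2$, the heights within a class modulo $2^{i+1}$ vary by less than $2t_{i+1}$, and the first coordinates are at least $2^iL$ apart. The total width is less than $2^kL$. Since $t_i=2t_{i+1}\cdot2^{k-i}$, the subclass with $m_i=1$ lies high above the one with $m_i=0$. Thus $(\mathbf{q}_m)$ is a drawing, and its size is at most $2n^{(\log n+5)/4}$.
\end{remark}

\begin{remark}
Theorem \ref{thm:plane} determines the smallest size up to a polynomial factor, which we have not tried to optimize. It concerns Horton sets only. It does not decide the question of Hubard, recorded in \cite{barba}, whether every sufficiently large set with a drawing of polynomial size contains an empty convex heptagon.
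\end{remark}

\end{document}
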